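# A convergent closure procedure for velocity autocorrelation functions in fluids: mean-square displacement and long-time tail from static correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

The continued fraction for the velocity autocorrelation function (VAF) is studied without any assumption on the growth or regularity of its static coefficients. Suppose that the exact VAF is $O(t^{-3/2})$ and the self-diffusion coefficient is positive. We prove that two elementary sums of the coefficients give the mean-square displacement with a bounded additive error at all times reached by the hierarchy. This leads to an explicit closure with no adjustable parameters. It has a non-negative spectrum, satisfies the sum rules up to order $2s$ at level $s$, and has a non-oscillating $t^{-3/2}$ tail. If the exact VAF has such a tail and the hierarchy reaches arbitrarily long times, the diffusion coefficient and tail amplitude of the closure converge to the exact ones. After averaging over a time window of arbitrarily small fixed relative width, the closure converges uniformly on the whole time axis with the weight $t^{3/2}$. For Lennard-Jones fluids, a suitable order of limits removes the condition on the hierarchy.

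## I. Introduction

Single-particle motion in fluids has long been described in two different ways. Mori's continued fraction [1] expresses the VAF through static correlation functions (SCFs) $\Gamma_j$ and reproduces its short-time expansion. Mode coupling theory (MCT) [2,3] explains the tail $at^{-3/2}$ observed by Alder and Wainwright [4], but takes the transport coefficients as its input.

Ignatyuk, Mryglod and Bryk [5] sought to join these descriptions by equating two successive memory kernels. This gives the square-root terminator of the recursion method [6]. With $s$ SCFs, their VAF has the correct frequency moments up to order $2s$. Its tail oscillates, however, and they note that the amplitude is not reliable. They proposed periodic fractions as a next step and left open the construction of one scheme for all times.

Terminators adapted to growing coefficients have since been used to estimate transport coefficients [7]. Pinna, Lunt and von Keyserlingk [8] derived rates for such estimates, assuming both convergence and an asymptotic form of the coefficients. They conjectured a relation between that form and the smoothness of the spectrum at zero frequency. Lunt *et al.* [9] proved universal limits for the high-order kernels under global regularity conditions on the spectrum. Druskin and Zimmerling [10] treated the fraction as a string with an absorbing end. Molecular hydrodynamics [11] covers both short and long times, but requires dynamical input.

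The closest rigorous result free of assumptions on the coefficients comes from spectral theory [12–14]. In the notation introduced below, it states that $Y/X\to\tau^2$ for a determinate moment problem. This identifies the leading term of the mean-square displacement. The hydrodynamic tail enters only at the next order. A relation between tails and recursion coefficients is also known for a class of discrete time series [15].

In this paper we determine the mean-square displacement up to a bounded remainder. We then use this result to construct a closure that converges at all times, the tail included. The string representation and the reflection coefficients used in the proof are classical tools [16,17]. Our main estimate starts from a local version of the nonlinear Plancherel identity, or step-by-step sum rule [17,18].

Section II introduces the closure and states the results. Section III contains the estimates in the frequency domain. The mean-square displacement is treated in Sec. IV, and the VAF and the thermodynamic limit in Sec. V. Section VI concludes.

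## II. Continued fraction representation and its closure

Let $F(t)$ be the normalized VAF. It is a continuous, real, even, positive definite function with $F(0)=1$. When all its frequency moments exist, its Laplace transform obeys [1]

$$
\tilde F(z)=\frac1{z+\tilde\phi_1(z)},\qquad \tilde\phi_j(z)=\frac{\Gamma_j}{z+\tilde\phi_{j+1}(z)}. \tag{1}
$$

All the kernels are analytic and have non-negative real parts for $\operatorname{Re}z>0$. We normalize the mean-square displacement and the self-diffusion coefficient as

$$
W(t)=\int_0^t(t-t')F(t')\,dt'=\frac{\beta m}{6}\langle\Delta\mathbf r^2(t)\rangle,\qquad
\tau=\int_0^\infty F\,dt=\beta mD. \tag{2}
$$

We use the following hypotheses on the exact VAF:

$$
\tau>0,\qquad |F(t)|\le Kt^{-3/2}\quad(t>0), \tag{A}
$$

$$
t^{3/2}F(t)\to a\ge0\quad(t\to\infty). \tag{B}
$$

They express the accepted behavior of a three-dimensional fluid. The values of $K$, $\tau$ and $a$ need not be known.

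Put $\ell_0=1$ and $\ell_j=1/(\Gamma_j\ell_{j-1})$. If some $\Gamma_j$ vanishes, put $\ell_j=\infty$ and stop. Equation (1) becomes

$$
\tilde F(z)=\cfrac1{\ell_0z+\cfrac1{\ell_1z+\cfrac1{\ell_2z+\cdots}}}. \tag{3}
$$

A *cut* at level $s\ge1$ retains $\ell_0,\dots,\ell_{s-1}$ and a finite part $\ell_s'\in(0,\ell_s]$ of the next element. Let $M(z)$ be the ordered product, over the retained elements $\ell$, of the matrices $\begin{pmatrix}1&0\\ \ell z&1\end{pmatrix}$ for even indices and $\begin{pmatrix}1&\ell z\\0&1\end{pmatrix}$ for odd ones. Then

$$
\tilde F=\frac{M_{11}Z+M_{12}}{M_{21}Z+M_{22}},\qquad
Z^{\pm1}=(\ell_s-\ell_s')z+\ell_s\tilde\phi_{s+1}, \tag{4}
$$

with the upper sign for odd $s$. The remainder $Z$ has a non-negative real part.

Let $X$ and $Y$ be the sums of the retained elements with even and odd indices, respectively. Define

$$
T=2\sqrt{XY},\qquad W_{\rm st}(T)=2Y. \tag{5}
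$$

We call $T$ the *horizon* of the cut. It increases continuously and strictly from $0$ to some $T_\infty\le\infty$, so it labels the cuts. We write $T_s$ for its value at $\ell_s'=\ell_s$. On $(0,T_s]$, the function $W_{\rm st}$ depends only on $\Gamma_1,\dots,\Gamma_s$. On $(0,T_1]$ it is the ballistic law $t^2/2$.

**Result 1.** *Under (A),*

$$
|W_{\rm st}(t)-W(t)|\le C\tau^2\qquad(0<t<T_\infty), \tag{6}
$$

*where $C$ depends only on $K\tau^{-3/2}$.*

Hypothesis (B) gives $W(t)=\tau t-4a\sqrt t+o(\sqrt t)$, so both $\tau$ and $a$ are visible in $W_{\rm st}$. We define the closure $F_T$ by replacing $Z$ in Eq. (4) with

$$
\begin{aligned}
Z_T(z)&=\tau_T-\frac{2a_T}{\sqrt T}+a_T\int_0^\infty\frac{e^{-zt}\,dt}{(T+t)^{3/2}}\\
&=\tau_T-2a_T\sqrt{\pi z}\;e^{zT}\operatorname{erfc}\sqrt{zT},
\end{aligned} \tag{7}
$$

where

$$
a_T=\max\left\{0,\frac{W_{\rm st}(T)-4W_{\rm st}(T/4)}{4\sqrt T}\right\},\qquad
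\tau_T=\frac{W_{\rm st}(T)}T+\frac{4a_T}{\sqrt T}. \tag{8}
$$

This closure has three properties at every level.

First, its spectrum is non-negative. The constant in the first line of (7) is positive, and $(T+t)^{-3/2}$ is a positive mixture of decaying exponentials. Thus $\operatorname{Re}Z_T$ has a positive lower bound on $\operatorname{Re}z\ge0$. By (3), $\operatorname{Re}\tilde F_T\ge0$ there and $z\tilde F_T\to1$ at infinity. Hence $F_T$ is a normalized positive definite function.

Second, it obeys the sum rules. At $T=T_s$ the closure replaces $\tilde\phi_{s+1}$ by a bounded function. The large-$z$ expansion is therefore exact through the term $z^{-2s-1}$. By the Hamburger–Nevanlinna theorem [16], the frequency moments up to order $2s$ exist and are exact.

Third, its tail does not oscillate. The function $Z_T$ is entire in $\sqrt z$ and tends to a positive constant as $z\to\infty$ in $|\arg z|\le3\pi/4$. The denominator in (4) has no large zeros in this sector, and no zeros with $\operatorname{Re}z\ge0$ [see Eq. (15)]. The inversion contour can thus be bent into the left half-plane. Since $\tilde F_T=\tau_T-2a_T\sqrt{\pi z}+O(z)$ is a power series in $\sqrt z$, Watson's lemma gives $F_T(t)=a_Tt^{-3/2}+O(t^{-5/2})$.

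No periodic closure has the third property with a nonzero amplitude. For period $n$, the remainder is a fixed point of the fractional linear map with matrix $\prod_j\begin{pmatrix}0&\Gamma_j\\1&z\end{pmatrix}$. The determinant is constant, and the trace is a polynomial of degree $n$ and parity $(-1)^n$. The discriminant is therefore an even polynomial, and $\tilde F$ is meromorphic at $z=0$. A tail $at^{-3/2}$ would require the term $-2a\sqrt{\pi z}$. This applies to the closure of Ref. [5] and to all the periodic extensions proposed there.

To compare $F_T$ with $F$, fix $0<\theta\le1/2$ and introduce the window average

$$
\bar F(t)=\int_{-1}^1(1-|v|)F(t+\theta tv)\,dv
=\frac{W(t+\theta t)-2W(t)+W(t-\theta t)}{(\theta t)^2}. \tag{9}
$$

**Result 2.** *Under (A) and (B), if $T_\infty=\infty$, then as $T\to\infty$*

$$
\mathcal E_T\equiv|a_T-a|+\sqrt T\,|\tau_T-\tau|
+\sup_{t\ge0}\,(\tau+t)^{3/2}|\bar F_T(t)-\bar F(t)|\to0. \tag{10}
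$$

The condition $T_\infty=\infty$ is Hamburger's criterion for the moments to determine the spectrum [16]. If it fails, the product $M$ converges, and every terminator of the form (7) placed after it gives the same $\Gamma_j$. The constant and $\sqrt z$ terms of $\tilde F$ are then not fixed by the SCFs. This obstruction can be avoided by taking the thermodynamic limit at fixed horizon instead of fixed level.

**Result 3.** *Let VAFs $F^{(N)}$, each with $T_\infty=\infty$, converge pointwise to a VAF $F$ obeying (A). Calculate (5), (7) and (8) from the SCFs of $F^{(N)}$. Then, for every $t>0$,*

$$
\limsup_{N\to\infty}|W^{(N)}_{\rm st}(t)-W(t)|\le C\tau^2.
$$

*If (B) also holds, the error (10), measured against $F$, satisfies $\lim_{T\to\infty}\limsup_{N\to\infty}\mathcal E_T^{(N)}=0$. The condition $T_\infty=\infty$ holds for $N$ Lennard-Jones particles in a periodic box at fixed energy.*

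## III. Spectral functions

From now on we measure time in units of $\tau$. All constants $C$, including those implied by $O(\cdot)$, depend only on $K$. In particular, they do not depend on the cut.

Introduce the reflection coefficients

$$
r=\frac{\tilde F-1}{\tilde F+1},\qquad R=\frac{Z-1}{Z+1}. \tag{11}
$$

Both are analytic and bounded by 1 in the right half-plane. From (A) and $|e^{-zt}-e^{-z't}|\le\min(2,|z-z'|t)$ we obtain

$$
r(0)=0,\qquad |r(z)-r(z')|\le2|\tilde F(z)-\tilde F(z')|\le C|z-z'|^{1/2} \tag{12}
$$

on the closed half-plane. Write $f^*(z)=f(-z)$ and put

$$
p=\tfrac12(M_{11}+M_{12}+M_{21}+M_{22}),\qquad
q=\tfrac12(M_{11}+M_{12}-M_{21}-M_{22}). \tag{13}
$$

The matrix $M$ has unit determinant, even diagonal entries and odd off-diagonal entries. Expanding the product gives

$$
\begin{gathered}
pp^*-qq^*=1,\qquad |p-1|,\ |q|\le\|M-1\|\le e^{2x|z|}-1,\\
x\equiv p'(0)=\tfrac12(X+Y),\qquad \Delta\equiv q'(0)=\tfrac12(Y-X).
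\end{gathered} \tag{14}
$$

For $\operatorname{Re}z\ge0$, no factor of $M$ decreases $\operatorname{Re}(v_1\bar v_2)$ when it acts on a vector $(v_1,v_2)$. Taking the vector $(1+w,1-w)$, we find

$$
|p+q^*w|^2-|q+p^*w|^2\ge1-|w|^2, \tag{15}
$$

with equality on the imaginary axis. Finally, Eq. (4) reads

$$
r\,(p+q^*R)=q+p^*R. \tag{16}
$$

The estimates below use only (12), (14)–(16), the analyticity and bound of $R$, and the fact that $p,q$ are entire and real on the real axis. They therefore hold also for limits of cuts, as will be needed in Sec. V.

Setting $w=0$ in (15) gives $|p|^2\ge1+|q|^2$. For $|w|<1$, neither $p+q^*w$ nor $p-q-(p^*-q^*)w$ can vanish. Hence, in the closed right half-plane,

$$
\sigma\equiv q^*/p\ \text{ obeys }\ |\sigma|\le1,\qquad |p^*-q^*|\le|p-q|.
$$

On the imaginary axis $|\sigma|^2=1-|p|^{-2}<1$. Thus $R=(pr-q)/(p^*-q^*r)$ is continuous up to that axis, and for each fixed cut

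$$
R(z)=r(z)-\Delta z+o(|z|)\qquad(z\to0). \tag{17}
$$

Dividing (16) by $p^*=\bar p$ at $z=i\omega$ gives the central identity

$$
g(\omega)\equiv R+\bar\sigma=\frac p{\bar p}\,r\,(1+\sigma R),\qquad |g|\le2|r|\le C|\omega|^{1/2}. \tag{18}
$$

The two terms of $g$ extend analytically to opposite half-planes, so they can be separated. Let $f$ be bounded and analytic in the right half-plane, continuous up to the axis, and at most of order $|z|^{1/2}$ at zero. Cauchy's formula for $f(z)/z$ gives

$$
f(z)=\int\frac{d\omega}{2\pi}f(i\omega)\kappa_z(\omega),\qquad
\kappa_z(\omega)=\frac z{i\omega(z-i\omega)}. \tag{19}
$$

The same integral of $f(-i\omega)$ vanishes. Consequently,

$$
R(z)=\int\frac{d\omega}{2\pi}\,g\,\kappa_z,\qquad
\sigma(z)=\int\frac{d\omega}{2\pi}\,\bar g\,\kappa_z. \tag{20}
$$

Insert the bound (18) and split the integrals at $|\omega|=|z|/2$ and $2|z|$. This yields

$$
|R(z)|+|\sigma(z)|\le C|z|^{1/2}\ln(2\lambda),\qquad \lambda\equiv|z|/\operatorname{Re}z. \tag{21}
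$$

Let $\Omega$ be the part of the open right half-plane where $|r|,|R|,|\sigma|\le1/8$. By (12) and (21), we can fix $\delta\le1/2$, depending only on $K$, such that $(0,\delta]\subset\Omega$ and $|r(i\omega)|^2\le1/2$ for $|\omega|\le\delta$. For $0<y\le\delta$ define the truncated Poisson average

$$
\langle f\rangle_y=\frac y\pi\int_{-\delta}^\delta\frac{f(i\omega)\,d\omega}{\omega^2+y^2}.
$$

A non-negative harmonic function obeys $\langle f\rangle_y\le f(y)$. Apply this to $\ln(2/|1+\sigma R|)$. Since $\langle1\rangle_y=1-O(y)$ and $\sigma(y)R(y)=O(y)$, we get $\langle-\ln|1+\sigma R|\rangle_y\le Cy$.

The equality in (15), taken with $w=R$, states that on the axis

$$
\ln|p|^2-\ln(1-|R|^2)=-\ln(1-|r|^2)-2\ln|1+\sigma R|.
$$

The first term on the right is at most $C|\omega|$ for $|\omega|\le\delta$. Since $|\sigma|^2\le\ln|p|^2$, we arrive at the local sum rule

$$
\langle|\sigma|^2+|R|^2\rangle_y\le\langle\ln|p|^2+|R|^2\rangle_y\le Cy\ln(1/y). \tag{22}
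$$

It remains to control the phase of $p$. The function $\ln p$ has a non-negative real part, continuous up to the axis. Its Herglotz representation is therefore $\ln p=h+k$, where

$$
h(z)=\frac{2z}\pi\int_0^\delta\frac{\ln|p(i\nu)|}{\nu^2+z^2}d\nu,\qquad
k(z)=cz+\frac{2z}\pi\int_\delta^\infty\frac{\ln|p(i\nu)|}{\nu^2+z^2}d\nu \tag{23}
$$

and $c\ge0$. By (22), $h(y)=\langle\ln|p|\rangle_y\le Cy\ln(1/y)$.

Put $x_1=k'(0)$, and suppose that $x$ exceeds a sufficiently large constant $x_0$. Then

$$
0\le x-x_1=\frac2\pi\int_0^\delta\frac{\ln|p(i\nu)|}{\nu^2}d\nu\le C\ln x. \tag{24}
$$

To see the upper bound, split the integral at $y=x^{-2}$. Below this point, (14) gives $\ln|p|\le|q|^2\le Cx^2\nu^2$. The part above it is at most $2h(y)/y$.

For $|\omega|<\delta$ we have $k(i\omega)=i\psi(\omega)$ with $\psi$ real. The coefficient of $\omega^{2n+1}$ in $\psi$ lies between $0$ and $x_1\delta^{-2n}$. Thus, for $|\omega|\le\delta/2$,

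$$
\psi'\ge x/2,\qquad|\psi''|\le Cx,\qquad|\psi-x_1\omega|\le Cx|\omega|^3. \tag{25}
$$

For $h$ we use the standard proof of Kolmogorov's inequality. Since $\operatorname{Re}h\ge0$, the harmonic function $\operatorname{Re}h^{3/4}$ is at least $\cos(3\pi/8)|h|^{3/4}$. Therefore $\langle|h|^{3/4}\rangle_y\le Ch(y)^{3/4}$.

Together with (22), this shows that $f=|\sigma|^2+|R|^2+|h|^{3/4}$ obeys $\langle f\rangle_y\le Cy^{2/3}$. The integral of $f|\omega|^{-3/2}$ over $y/2<|\omega|<y$ is then at most $Cy^{1/6}$. Summing over $y=2^{-n}\delta$, we obtain

$$
\int_{-\delta}^\delta\left(|\sigma|^2+|R|^2+|h|^{3/4}\right)\frac{d\omega}{|\omega|^{3/2}}\le C. \tag{26}
$$

## IV. Time behavior of the mean-square displacement

We now show that, at low frequencies, the retained part of the fraction acts as a time delay. Precisely, for $x\ge x_0$ and any continuously differentiable $\kappa$ on $\omega\ne0$ with $|\kappa|\le\omega^{-2}$ and $|\kappa'|\le|\omega|^{-3}$,

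$$
\left|\int\left[g(\omega)-r(i\omega)e^{2ix_1\omega}\right]\kappa(\omega)\,d\omega\right|\le C. \tag{27}
$$

The region $|\omega|>\delta/2$ contributes $O(1)$, because the bracket is bounded. In the remaining region, $p/\bar p=e^{2i\psi+2i\operatorname{Im}h}$, and (18) gives

$$
|g-re^{2i\psi}|\le C|\omega|^{1/2}\left(|\sigma R|+|h|^{3/4}\right).
$$

Here we used $\min(1,|h|)\le|h|^{3/4}$. By (26), replacing $g$ with $re^{2i\psi}$ costs $O(1)$.

For $|\omega|<x^{-1/2}$, Eq. (25) bounds the remaining integrand by $Cx|\omega|^{3/2}$. Its integral is $O(x^{-1/4})$.

For $x^{-1/2}<|\omega|<\delta/2$, we treat the phases $\psi$ and $x_1\omega$ separately. Replace $r(i\omega)$ by its moving average $r_x(\omega)$ over an interval of length $1/x$. By (12),

$$
|r-r_x|\le Cx^{-1/2},\qquad|r_x|\le1,\qquad|r_x'|\le Cx^{1/2}.
$$

The replacement costs $O(1)$. One integration by parts, using (25), bounds each oscillatory integral by

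$$
\frac Cx\left[x+\int_{x^{-1/2}}^\infty\left(x^{1/2}\omega^{-2}+\omega^{-3}\right)d\omega\right]\le C.
$$

This proves (27).

To pass to the time domain, define

$$
V(t)=\int\frac{d\omega}{2\pi}\,r(i\omega)\frac{1-e^{i\omega t}}{\omega^2}. \tag{28}
$$

By (19), the Laplace transform of $V$ is $r/z^2$. The same inversion formula applies to $d=\tilde F-1$ and to $d^2$. Write

$$
r=\frac d2-\frac{d^2}4+\frac{d^3}{4(2+d)},\qquad u(t)=\int_t^\infty F\,dt'.
$$

We have $|u|\le2Kt^{-1/2}$ and $d=-z\tilde u$. The linear term contributes $[W(t)-t]/2$ to $V$. The quadratic term contributes $-\frac14\int_0^tu(t')u(t-t')\,dt'$, whose modulus is at most $\pi K^2$. The cubic term is bounded by $C\min(1,|\omega|^{3/2})$ and contributes $O(1)$. Thus

$$
V(t)=\tfrac12[W(t)-t]+O(1)=-\tfrac12\int_0^tu\,dt'+O(1). \tag{29}
$$

Since $|z-i\omega|\ge|\omega|/\lambda$, the kernel $\kappa_z/(2\lambda^2|z|)$ is allowed in (27). Equations (17), (19), (20) and dominated convergence now give

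$$
\Delta=\lim_{y\downarrow0}\int\frac{d\omega}{2\pi}(r-g)\frac{\kappa_y}y=V(2x_1)+O(1). \tag{30}
$$

In particular $\Delta=O(\sqrt x)$, so that $T=2\sqrt{x^2-\Delta^2}=2x+O(1)$. By (24), $2x_1$ differs from $T$ by $O(\ln x)$. By (29), such a shift changes $V$ by $O(1)$. Therefore

$$
W_{\rm st}(T)=2Y=2x+2\Delta=T+2V(T)+O(1)=W(T)+O(1).
$$

For $x<x_0$, both $Y$ and $T$ are at most $2x_0$, and the same conclusion is immediate. This proves Result 1.

The error in (6) cannot be replaced by $o(1)$. For $\Gamma_j\equiv1$, the function $F=J_1(2t)/t$ obeys (A). In this case $W_{\rm st}$ is constant on intervals whose lengths tend to 1, while $W'\to1$.

A bounded error is small enough to reveal more than the leading tail. Any term $t^{-\alpha}$ in $F$ with $3/2\le\alpha<2$ produces an unbounded term in $W$, and so appears in $W_{\rm st}$ with the same coefficient. This covers the exponents $\alpha=2-2^{-n}$ predicted by higher-order MCT [3].

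The same estimate identifies the exact high-order kernel. Equations (20) and (27)–(29) yield

$$
R(z)=z^2\int_0^\infty e^{-zt}[V(T+t)-V(T)]\,dt+O(\lambda^2|z|).
$$

A bounded error in $V$ contributes only $O(\lambda|z|)$ here. In $\Omega$ we have $Z=1+2R+O(|R|^2)$, and (21) absorbs the last term in the error. Inserting (29) and integrating by parts twice, we get

$$
Z(z)=\int_0^TF(t)\,dt+\int_0^\infty e^{-zt}F(T+t)\,dt+E(z), \tag{31}
$$

$$
|E(z)|\le C\min\left\{\lambda^2|z|,\ |z|^{1/2}\ln(2\lambda)\right\}\qquad(z\in\Omega). \tag{32}
$$

The second bound follows from (21), because the two integrals in (31) add up to $1+O(|z|^{1/2})$.

Thus, at low frequencies, the exact remainder is a Markovian constant plus the transform of the VAF beyond the horizon. The terminator (7) is this expression with $F$ replaced by its tail.

## V. Time behavior of the VAFs

We turn to Result 2. Equations (6) and (8), together with (B), give $a_T\to a$ and

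$$
\varepsilon_T\equiv\sqrt T\,|\tau_T-1|+\sup_{t\ge T}|t^{3/2}F(t)-a_T|\to0.
$$

Subtracting (31) from (7), we find

$$
Z_T-Z=\tau_T-1+\int_0^\infty(e^{-zt}-1)\left[\frac{a_T}{(T+t)^{3/2}}-F(T+t)\right]dt-E.
$$

The integral is at most $C\varepsilon_T|z|^{1/2}$ in modulus. Since $\det M=1$,

$$
\tilde F_T-\tilde F=J\,(Z_T-Z),\qquad J^{-1}=(M_{21}Z+M_{22})(M_{21}Z_T+M_{22}). \tag{33}
$$

We need a bound on $J$ in $\Omega$. Equation (16) gives $r-q/p=R/[p^2(1+\sigma R)]$, so $|q/p|\le1/2$ there. For any $Z'=(1+w)/(1-w)$ with $|w|\le1/2$,

$$
|M_{21}Z'+M_{22}|=\frac{|p-q-(p^*-q^*)w|}{|1-w|}\ge\frac{|p-q|}3\ge\frac{|p|}6.
$$

This applies to $Z$. It also applies to $Z_T$ for large $T$, because $Z_T\to1$ uniformly. Hence $|J|\le36|p|^{-2}$. Combining this with (14) gives $|J-1|\le C\min(1,x|z|)\le C(T|z|)^{1/2}$. It follows that

$$
|\tilde F_T(z)-\tilde F(z)-(\tau_T-1)|\le C\varepsilon_T|z|^{1/2}+C|E(z)|\qquad(z\in\Omega). \tag{34}
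$$

Let $W_T$ be the mean-square displacement of the closure. We invert $[\tilde F_T-\tilde F-(\tau_T-1)]/z^2$ along the line $z=(1+iv)/t$. On this line, $|e^{zt}|=e$, $\lambda=\sqrt{1+v^2}$ and $|dz|/|z|^2=t\,dv/\lambda^2$.

By (12) and (21), the segment $|z|\le t^{-1/6}$ lies in $\Omega$ once $t$ exceeds a constant $t_0$. The geometric mean of the two bounds (32), with weights $1/6$ and $5/6$, gives

$$
|E|\le Ct^{-7/12}\lambda^{11/12}\ln(2\lambda).
$$

The segment therefore contributes at most $C(\varepsilon_Tt^{1/2}+t^{5/12})$.

On the rest of the line we use positivity. Each of $\tilde F$ and $\tilde F_T$ is an average of $(z-i\nu)^{-1}$ over a probability measure. Separating the range $|\operatorname{Im}z-\nu|<1$, we find, uniformly in $\nu$,

$$
\int_{|z|>t^{-1/6}}\frac{|dz|}{|z|^2|z-i\nu|}\le Ct^{1/3}\ln t.
$$

The constant $\tau_T-1$ contributes $O(t^{1/6})$. Altogether,

$$
|W_T(t)-W(t)-(\tau_T-1)t|\le C\left(\varepsilon_Tt^{1/2}+t^{5/12}\right)\qquad(t\ge t_0). \tag{35}
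$$

This holds whether $t$ is below, near or beyond the horizon. The second difference in (9) removes the linear term, so

$$
t^{3/2}|\bar F_T(t)-\bar F(t)|\le C\theta^{-2}\left(\varepsilon_T+t^{-1/12}\right)\qquad(t\ge2t_0). \tag{36}
$$

It remains to treat bounded times. For $0<y\le\delta$, Eq. (23) gives $\ln p(y)\ge x_1y/2\to\infty$. By (33), $\tilde F_T(y)\to\tilde F(y)$. Every vague limit of the spectral measures of $F_T$ thus equals the spectral measure of $F$. All these measures have unit mass, so $F_T\to F$ uniformly on bounded intervals. Together with (36), this proves Result 2.

The function $\bar F_T$ is itself a normalized positive definite function, being an average of dilations of $F_T$. Moreover, continuity and (B) imply $\sup_t(1+t)^{3/2}|\bar F-F|\to0$ as $\theta\to0$. Hence the exact VAF is recovered in the weighted norm:

$$
\lim_{\theta\to0}\ \limsup_{T\to\infty}\ \sup_{t\ge0}\,(1+t)^{3/2}|\bar F_T(t)-F(t)|=0. \tag{37}
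$$

If $F=at^{-3/2}+O(t^{-7/4})$, Eqs. (6) and (8) also give the rates $a_T-a=O(T^{-1/4})$ and $\tau_T-\tau=O(T^{-3/4})$. The constants in these rates depend on that remainder as well.

We now prove Result 3, keeping the time unit $\tau$ of the limit $F$. Dominated convergence gives $r^{(N)}\to r$ for $\operatorname{Re}z>0$. Relations (14)–(16) hold for each $N$, since their derivation did not use (A).

Consider any sequence of cuts with bounded $x$. By Montel's theorem, $p$, $q$ and $R$ converge along a subsequence. The limits obey (14)–(16) with the function $r$ of $F$, so all the estimates of Secs. III and IV apply to them.

At a fixed horizon $T$, the values of $x$ are indeed bounded. Otherwise, along a subsequence, we could take earlier cuts with any prescribed large value $x=x_*$. Their limit would have horizon $2x_*+O(1)$, although their horizons are at most $T$. This proves the bound on $W_{\rm st}^{(N)}$.

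Suppose that the statement about $\mathcal E_T^{(N)}$ fails. Then there are horizons $T^{(n)}\to\infty$, each with infinitely many $N$ for which the error exceeds a fixed positive number. For each $n$, choose a subsequence of these $N$ along which $p,q,R,a_T,\tau_T$ converge. The limiting transforms satisfy (33) and (34). By the bound just proved, their $\varepsilon_T$ tends to zero with $n$.

At fixed $n$, the closure transforms are analytic in $\sqrt z$ near the set $\operatorname{Re}z\ge0$, $|z|\le1$, including the origin. They converge uniformly there as $N\to\infty$. For a sufficiently large member $N_n$ of the subsequence, the closure therefore obeys (34) for $|z|\le1$, with its own $\tau_T$ and with $\varepsilon_T+1/n$ in place of $\varepsilon_T$. We may also require that its $a_T$, its $\sqrt T\tau_T$ and its transform on $[0,\delta]$ lie within $1/n$ of their limits. The argument following (34) then shows that the errors along this sequence tend to zero, a contradiction.

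Finally, consider $N$ particles in a periodic box at fixed energy, with the Lennard-Jones potential summed over images. The energy surface is compact and avoids coinciding positions. The equations of motion are analytic in a complex neighborhood of it. All trajectories are thus analytic and uniformly bounded in a common disk around $t=0$. Cauchy's estimate gives $\langle\omega^{2j}\rangle\le(C_Nj)^{2j}$ for the frequency moments.

The product $\Gamma_1\cdots\Gamma_j$ is the squared norm of the monic orthogonal polynomial of degree $j$, so it does not exceed $\langle\omega^{2j}\rangle$. The Cauchy–Schwarz inequality and then Carleman's inequality give

$$
T_s\ge\sum_{j=1}^s\sqrt{\ell_{j-1}\ell_j}=\sum_{j=1}^s\Gamma_j^{-1/2}
\ge\frac1e\sum_{j=1}^s(\Gamma_1\cdots\Gamma_j)^{-1/(2j)}\ge\frac{\ln s}{eC_N}. \tag{38}
$$

Hence $T_\infty=\infty$, which completes the proof of Result 3.

The horizon also indicates the reach of existing data. For neon, Table I of Ref. [5] and Eq. (5) give $T_5\approx0.12$, $0.18$ and $0.30$ ps at densities $2190$, $1400$ and $691$ kg/m³. These times precede the hydrodynamic stage, so five SCFs are too few for the estimates (8) to be accurate. At such levels one may insert independently known values of $\tau$ and $a\ge0$ in (7), provided $\tau>2a/\sqrt T$. The closure then has a non-negative spectrum and the same exact moments as that of Ref. [5], together with the prescribed diffusion coefficient and tail.

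## VI. Conclusions

The even and odd sums of the elements $\ell_j$ trace the mean-square displacement up to a bounded error. No convergence, smoothness or growth law for the SCFs is needed. The sums therefore contain the self-diffusion coefficient, the amplitude of the hydrodynamic tail, and every power-law correction that decays more slowly than $t^{-2}$.

At low frequencies, the exact high-order kernel continues the VAF beyond the horizon. The terminator (7) is built on this fact. It keeps the sum rules of the square-root closure and supplies a non-oscillating tail, which no periodic fraction can do. It converges on the whole time axis in the sense of Eqs. (10) and (37).

The conclusions are conditional on (A) and (B) and, in Result 3, on the existence of the thermodynamic limit of the VAF. We have not derived these properties from the equations of motion. The constants have not been optimized, and we report no numerical tests. The horizon may grow slowly with the level, so the main practical problem is to calculate enough SCFs to reach hydrodynamic times.
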